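\documentclass[a4paper,UKenglish,autoref,numberwithinsect,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage[utf8]{inputenc}
\usepackage{booktabs}

\newtheorem{rrule}[theorem]{Reduction Rule}
\crefname{rrule}{Reduction Rule}{Reduction Rules}

\newcommand{\Oh}{\ensuremath{\mathcal{O}}}

\newcommand{\problemdef}[3]{
  \begin{center}
    \begin{minipage}{0.95\textwidth}
      \textsc{#1} \smallskip \\
      \begin{tabularx}{\textwidth}{@{}l@{\hspace{3pt}}X}
        \textbf{Input:}    & #2 \\
        \textbf{Question:} & #3
      \end{tabularx}
    \end{minipage}
  \end{center}
}

\title{Kernels for \texorpdfstring{$c$}{c}-Closed Graphs Without Ramsey Numbers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Kernels for \texorpdfstring{$c$}{c}-Closed Graphs Without Ramsey Numbers}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
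\keywords{Kernelization, c-closure, Dominating Set, Induced Matching, Irredundant Set}

\begin{document}

\maketitle

\begin{abstract}
In a $c$-closed graph, two nonadjacent vertices share fewer than $c$ neighbors.
Koana, Komusiewicz, and Sommer [SIAM J.~Discrete Math.~'22] used Ramsey bounds for these graphs to obtain kernels with $k^{\Oh(cr)}$ vertices for \textsc{Threshold Dominating Set} with threshold~$r$, with $\Oh(c^7k^8)$ vertices for \textsc{Induced Matching}, and with $\Oh(c^{5/2}k^3)$ vertices for \textsc{Irredundant Set}.
We give short proofs of all three results directly from the definition of $c$-closure.
The proofs also improve the bounds, to $k^{\Oh(c)}$ for every~$r$, to $\Oh(c^3k^4)$, and to $\Oh(ck^2)$, respectively.
Each kernelization changes the graph only by deleting vertices.
\end{abstract}

\section{Introduction}

A kernelization shrinks an instance of a hard problem, in polynomial time, to an equivalent instance whose size is bounded in terms of a parameter~\cite{CFK+15}.
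For many graph problems the solution size~$k$ is unlikely to suffice as a parameter, so one combines it with a structural parameter of the graph.
We consider the following one, which Fox et al.\ proposed as a model of triadic closure in social networks.

\begin{definition}[\cite{FRSWW20}]
  Let $c$ be a positive integer. A graph is \emph{$c$-closed} if any two distinct nonadjacent vertices have at most $c-1$ common neighbors. The least such~$c$ is the \emph{$c$-closure} of the graph.
\end{definition}

Koana, Komusiewicz, and Sommer~\cite{KKS22} showed that \textsc{Dominating Set} has a kernel of size~$k^{\Oh(c)}$.
More generally, they gave a kernel with $k^{\Oh(cr)}$ vertices for \textsc{Threshold Dominating Set}, where every vertex must be dominated $r$ times.
They also gave kernels of size polynomial in $c+k$ for \textsc{Induced Matching} and \textsc{Irredundant Set}.
All three proofs start from a Ramsey bound for $c$-closed graphs and then treat large cliques and large independent sets separately.

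We show that this case distinction can be avoided.
The only property we need is that a vertex outside a closed neighborhood~$N[v]$ dominates fewer than $c$ vertices of~$N[v]$.
The same property underlies the introductory example of~\cite{KKS22}, a degree rule for \textsc{Independent Set}.

\begin{table}[t]
  \caption{The number of vertices in the kernels, and the number of reduction rules used here.}
  \label{tab:results}
  \centering
  \begin{tabular}{lllc}
    \toprule
    Problem & Koana et al.~\cite{KKS22} & This work & Rules\\
    \midrule
    \textsc{Threshold Dominating Set} & $k^{\Oh(cr)}$ & $k^{\Oh(c)}$ (\Cref{thm:ds}) & 2\\
    \textsc{Induced Matching} & $\Oh(c^7k^8)$ & $16c^3k^4$ (\Cref{thm:im}) & 1\\
    \textsc{Irredundant Set} & $\Oh(c^{5/2}k^3)$ & $ck^2$ (\Cref{thm:irs}) & 1\\
    \bottomrule
  \end{tabular}
\end{table}

\Cref{tab:results} lists the results.
In \Cref{sec:ds}, we treat \textsc{Threshold Dominating Set} with one pigeonhole rule and one twin rule.
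They replace the Ramsey bound, the search for two types of cliques, and the three gadgets of the original proof.
In \Cref{sec:im}, we treat \textsc{Induced Matching} with a single degree rule.
It replaces six rules together with a linear program, crowns, and a series of Ramsey-type lemmas.
In \Cref{sec:irs}, we treat \textsc{Irredundant Set} by removing twins and examining one independent set.
No proof depends on a result from the literature.
We do not revisit the lower bounds, the branching algorithm, or the bipartite kernels of~\cite{KKS22}.

\paragraph*{Further Related Work}
Our kernel for domination follows a known plan: compute a small \emph{domination core}, a notion due to Dawar and Kreutzer~\cite{DK09}, and keep representatives of the neighborhoods in the core~\cite{DDF+16,EKM+19}.
Passing to common neighborhoods while losing a factor of~$k$ per step is also a known idea.
It is used for biclique-free graphs~\cite{EKM+19,PRS12} and, inside an independent set, in~\cite{KKS22}.
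The sequences it produces are the semi-ladders of Fabia\'nski et al.~\cite{FPST19}.

The closest general result is due to Guillemot~\cite{Gui23}, who adapted an algorithm of Langerman and Morin~\cite{LM05}.
He obtains a kernel of size $\Oh(k^{d^2})$ in $\Oh(n^{2d+2})$ time for \textsc{Set Cover} in $(d+1)$-semi-ladder-free hypergraphs, by working in the intersection closure of the hypergraph.
Applied to $c$-closed graphs, this covers only $r=1$, has an exponent quadratic in~$c$, and takes polynomial time only for constant~$c$.
What we add to this line of work is a rule that discards a vertex~$x$ from the core after testing only the vertices outside~$N[x]$.
In a $c$-closed graph, this one rule bounds both the degrees inside the core and the size of the core, and it does not depend on~$r$.

Cores also yield fixed-parameter algorithms for \textsc{Dominating Set} in weakly closed graphs~\cite{LS21} and in larger classes~\cite{CMR26}.
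For other kernels in (weakly) closed graphs, see~\cite{KMR+23,KKS23}.

\section{Preliminaries}

Graphs are finite, simple, and undirected.
We write $N(v)$ and $N[v]:=N(v)\cup\{v\}$ for the open and closed neighborhood of a vertex~$v$, and $N[X]:=\bigcup_{v\in X}N[v]$ for a vertex set~$X$.
A vertex~$v$ \emph{dominates} the vertices of~$N[v]$.
A set~$D$ \emph{$r$-dominates} a set~$X$ if $|N[x]\cap D|\ge r$ for all $x\in X$.
The empty set counts as a clique.

Throughout, $G$ is the input graph and $c$ is its $c$-closure, which can be computed in polynomial time.
The degree of every polynomial running time below is independent of $c$, $k$, and~$r$.
We assume that $k\ge 2$, since otherwise brute force solves all three problems in polynomial time.
When an algorithm answers Yes or No, it outputs a fixed instance with that answer.

Induced subgraphs of~$G$ are $c$-closed, so deleting vertices keeps us within the class.
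For distinct nonadjacent vertices $u$ and~$v$ we have $N[u]\cap N[v]=N(u)\cap N(v)$.
Hence the definition can be restated as follows.

\begin{observation}
  \label{obs:closed}
  If $u\notin N[v]$, then $|N[u]\cap N[v]|<c$.
\end{observation}

\section{(Threshold) Dominating Set}
\label{sec:ds}

We begin with our main result, a kernel with $k^{\Oh(c)}$ vertices for the following problem.

\problemdef{Threshold Dominating Set}
{A graph $G$ and positive integers $r$ and $k$.}
{Can $V(G)$ be $r$-dominated by a set of at most $k$ vertices?}

For $r=1$ this is \textsc{Dominating Set}, which for $c\ge 3$ and $\varepsilon>0$ has no kernel of size $\Oh(k^{c-1-\varepsilon})$ unless coNP~$\subseteq$~NP/poly~\cite{KKS22}.
We may assume that $r\le k$, since otherwise the answer is No for every nonempty graph.

Call $B\subseteq V(G)$ a \emph{core} if every set of at most $k$ vertices that $r$-dominates~$B$ also $r$-dominates~$V(G)$.
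The algorithm has two steps.
It first shrinks the trivial core~$V(G)$ to a small core, without changing the graph.
It then deletes all but a few vertices outside the core.

\subsection{Finding a Small Core}

\begin{rrule}
  \label{rr:core}
  Let $B$ be a core, let $x\in X\subseteq B$, and let $t$ be a positive integer with $|X|\ge kt$.
  If every vertex of $V(G)\setminus N[x]$ dominates fewer than $t$ vertices of~$X$, then remove $x$ from~$B$.
\end{rrule}

\begin{lemma}
  \label{lem:core-correct}
  After an application of \Cref{rr:core}, the set $B$ is still a core.
\end{lemma}
\begin{proof}
  Let $D$ be a set of at most $k$ vertices that $r$-dominates $B\setminus\{x\}$.
  Together, the vertices of $D\setminus N[x]$ dominate at most $k(t-1)\le |X|-2$ vertices of~$X$.
  Thus, some $y\in X\setminus\{x\}$ is dominated by none of them.
  This means that $N[y]\cap D\subseteq N[x]$, and so $|N[x]\cap D|\ge|N[y]\cap D|\ge r$.
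  Hence $D$ $r$-dominates~$B$, and therefore~$V(G)$.
\end{proof}

We do not need to search through all sets~$X$. The next proof names the few that suffice.

\begin{lemma}
  \label{lem:core}
  In polynomial time, one can compute a core~$B$ such that
  \begin{enumerate}
    \item[(a)] $|N[x]\cap B|<ck$ for every $x\in B$, and
    \item[(b)] $|B|<ck^{c+1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Start with $B:=V(G)$.
  It suffices to find, in polynomial time, an application of \Cref{rr:core} whenever (a) or (b) fails.
  If (a) fails for~$x$, then by \Cref{obs:closed} the rule applies with $X=N[x]\cap B$ and $t=c$.

  Suppose that (a) holds and (b) fails, and let $X_0:=B$.
  For $i=1,\dots,c$, given a set $X_{i-1}$ of size at least $ck^{c+2-i}$, pick any $x_i\in X_{i-1}$ and try the rule with $x=x_i$, $X=X_{i-1}$, and $t=ck^{c+1-i}$.
  If it does not apply, then we find a vertex $u_i\notin N[x_i]$ such that $X_i:=X_{i-1}\cap N[u_i]$ has size at least~$ck^{c+1-i}$, and we continue.

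  Assume that all $c$ attempts fail.
  The vertices $u_1,\dots,u_c$ are distinct, because $x_i$ is dominated by $u_1,\dots,u_{i-1}$ but not by~$u_i$.
  They all lie in $N[x]\cap N[y]$ for any $x,y\in X_c$, so $X_c$ is a clique by \Cref{obs:closed}.
  Since $X_c\subseteq B$ and $|X_c|\ge ck$, this contradicts~(a).
\end{proof}

\subsection{Reducing the Vertices Outside the Core}

Fix a core~$B$ as in \Cref{lem:core}.
The \emph{trace} of a vertex $w\notin B$ is the set $N(w)\cap B$.

\begin{rrule}
  \label{rr:trace}
  If a vertex $w\notin B$ has the same trace as $k$ other vertices outside~$B$, then delete $w$ from~$G$.
\end{rrule}

\begin{lemma}
  \label{lem:trace-correct}
  \Cref{rr:trace} preserves the answer, and $B$ is a core of $G-w$.
\end{lemma}
\begin{proof}
  A set of at most $k$ vertices of $G-w$ that $r$-dominates~$B$ also $r$-dominates~$V(G)$.
  Hence $B$ is a core of $G-w$, and every solution for $G-w$ is a solution for~$G$.
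  Conversely, let $D$ be a solution for~$G$.
  If $w\in D$, then one of the $k$ other vertices with the same trace is not in~$D$, and we exchange $w$ for it.
  The resulting set avoids~$w$ and $r$-dominates~$B$, so it is a solution for $G-w$.
\end{proof}

It remains to count the surviving vertices.
Traces that are not cliques are handled as in~\cite{KKS22}.
For the others, property~(a) gives a bound that does not involve~$r$.

\begin{theorem}
  \label{thm:ds}
  For every threshold~$r$, \textsc{Threshold Dominating Set} has a kernel with at most $(c^3+ce^c)\,k^{2c+2}\in k^{\Oh(c)}$ vertices.
\end{theorem}
\begin{proof}
  Compute $B$ by \Cref{lem:core} and apply \Cref{rr:trace} exhaustively.
  This takes polynomial time and, by \Cref{lem:trace-correct}, gives an equivalent instance.
  A vertex whose trace is not a clique is a common neighbor of two nonadjacent vertices of~$B$.
  There are at most $(c-1)\binom{|B|}{2}$ such vertices.

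  For each trace~$T$ that is a clique, choose a subset $S_T\subseteq T$ of size $\min\{c,|T|\}$.
  We claim that $S_T=S_{T'}$ implies $T=T'$.
  This is clear if $|S_T|<c$.
  Otherwise, let $w$ have trace~$T$ and let $b\in T'$.
  Since $T'$ is a clique, we have $S_T\subseteq N[b]\cap N[w]$, and \Cref{obs:closed} gives $b\in T$.
  Thus $T'\subseteq T$, and the claim follows by symmetry.

  A nonempty~$S_T$ is contained in $N[b]\cap B$ for any $b\in S_T$.
  By~(a), the number of subsets of $N[b]\cap B$ with at most $c$ elements is at most
  \[
    \sum_{i=0}^{c}\binom{ck}{i}\le k^c\sum_{i=0}^{ck}\binom{ck}{i}k^{-i}=k^c\Bigl(1+\frac1k\Bigr)^{ck}\le (ek)^c.
  \]
  So at most $1+|B|(ek)^c$ traces are cliques, and each belongs to at most $k$ vertices.
  By~(b), the total number of vertices is at most
  \[
    |B|+(c-1)\binom{|B|}{2}+k\bigl(1+|B|(ek)^c\bigr)\le (c^3+ce^c)\,k^{2c+2}.
  \]
  This is $k^{\Oh(c)}$ because $k\ge 2$.
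\end{proof}

The kernel is an induced subgraph of~$G$ with the same $k$ and~$r$, so it is $c$-closed.
Its number of edges is at most quadratic in its number of vertices, and $r=1$ gives the following.

\begin{corollary}
  In $c$-closed graphs, \textsc{Dominating Set} has a kernel of size~$k^{\Oh(c)}$.
\end{corollary}

\section{Induced Matching}
\label{sec:im}

A matching~$M$ is \emph{induced} if no edge of~$G$ joins endpoints of two different edges of~$M$.
We write $V(M)$ for the set of endpoints of its edges.

\problemdef{Induced Matching}
{A graph $G$ and a positive integer $k$.}
{Does $G$ have an induced matching with at least $k$ edges?}

In graphs of bounded degree, a greedy argument gives a small kernel~\cite{MS09}.
We cannot bound all degrees, but the greedy argument already works if every vertex has one neighbor of small degree.
Call a vertex \emph{light} if its degree in the current graph is at most~$2ck$.

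\begin{rrule}
  \label{rr:im}
  If a vertex $v$ has no light neighbor, then delete~$v$.
\end{rrule}

\begin{lemma}
  \label{lem:im}
  \Cref{rr:im} preserves the answer.
\end{lemma}
\begin{proof}
  An induced matching of $G-v$ is an induced matching of~$G$.
  Conversely, let $M$ be an induced matching of~$G$ with exactly $k$ edges.
  If $v\notin V(M)$, we are done, so let $uv\in M$ and $R:=V(M)\setminus\{u,v\}$.
  No vertex of~$R$ lies in~$N[u]$.
  By \Cref{obs:closed}, at most $2(k-1)(c-1)$ neighbors of~$u$ therefore lie in~$N[R]$.
  Since $u$ is not light, it has a neighbor $w\notin N[R]\cup\{v\}$.
  Replacing $uv$ by~$uw$ gives an induced matching of $G-v$ with $k$ edges.
\end{proof}

\begin{theorem}
  \label{thm:im}
  \textsc{Induced Matching} has a kernel with fewer than $16c^3k^4$ vertices.
\end{theorem}
\begin{proof}
  Apply \Cref{rr:im} exhaustively, and let $L$ be the set of light vertices of the resulting graph~$G$.
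  Every vertex now has a neighbor in~$L$.
  Greedily compute an inclusion-maximal induced matching~$M$ of~$G[L]$.
  If $|M|\ge k$, answer Yes.

  Otherwise, let $A$ be the set of light vertices that have a neighbor in~$V(M)$.
  Note that $V(M)\subseteq A$.
  Since $M$ is maximal, every edge of~$G[L]$ has an endpoint in~$A$.
  It follows that every $v\in L$ has a neighbor in~$A$: if $v\in A$, then it has one in~$V(M)$, and if $v\notin A$, then any light neighbor of~$v$ is in~$A$.

  In the sequence $V(M)$, $A$, $L$, $V(G)$, each set thus consists of neighbors of the preceding set, and the first three sets contain only light vertices.
  Hence $|V(G)|\le (2ck)^3\,|V(M)|<16c^3k^4$.
\end{proof}

\section{Irredundant Set}
\label{sec:irs}

For $S\subseteq V(G)$, a \emph{private neighbor} of $v\in S$ is a vertex of $N[v]\setminus N[S\setminus\{v\}]$.
The set~$S$ is \emph{irredundant} if each of its vertices has a private neighbor.\footnote{This is the standard definition. In~\cite{KKS22} it is written with open neighborhoods of the other vertices of~$S$, but the proof of the twin rule there uses the standard one.}

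\problemdef{Irredundant Set}
{A graph $G$ and a positive integer $k$.}
{Does $G$ have an irredundant set with at least $k$ vertices?}

The problem is W[1]-hard for the parameter~$k$~\cite{DFR00}.
We use two classical sources of irredundant sets (see~\cite{CHM78}).
An independent set is irredundant, since each vertex is its own private neighbor.
A set that is inclusion-minimal among those dominating a given vertex set is irredundant as well, since a vertex without a private neighbor could be dropped.

The only rule is the twin rule of~\cite{KKS22}, without the requirement that the twins be simplicial.

\begin{rrule}
  \label{rr:twin}
  If $N[u]=N[v]$ for distinct vertices $u$ and~$v$, then delete~$v$.
\end{rrule}

\begin{lemma}
  \label{lem:twin}
  \Cref{rr:twin} preserves the answer.
\end{lemma}
\begin{proof}
  An irredundant set of $G-v$ is irredundant in~$G$.
  Conversely, an irredundant set~$S$ of~$G$ cannot contain both $u$ and~$v$.
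  Since swapping $u$ and~$v$ is an automorphism, we may assume that $v\notin S$.
  The vertices $u$ and~$v$ are dominated by the same vertices, so $u$ can replace $v$ as a private neighbor.
  Thus $S$ is irredundant in $G-v$.
\end{proof}

\begin{theorem}
  \label{thm:irs}
  \textsc{Irredundant Set} has a kernel with fewer than $ck^2$ vertices.
\end{theorem}
\begin{proof}
  Apply \Cref{rr:twin} exhaustively, and answer Yes if the resulting graph~$G$ has at least $ck^2$ vertices.
  To justify this, suppose that every irredundant set of~$G$ has at most $k-1$ vertices.
  Among all maximum independent sets, let $I$ have the smallest sum of degrees.
  (The algorithm does not compute~$I$.)
  Then $|I|\le k-1$ and $N[I]=V(G)$.

  Let $v\in I$.
  Every $x\in N(v)$ has a neighbor outside~$N[v]$.
  Otherwise we would have $N[x]\subsetneq N[v]$, as there are no twins, and exchanging $v$ for~$x$ would give a maximum independent set with a smaller sum of degrees.
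  So there is an inclusion-minimal set $Y\subseteq V(G)\setminus N[v]$ that dominates~$N(v)$.
  This set is irredundant, and hence $|Y|\le k-1$.
  By \Cref{obs:closed}, we obtain $|N(v)|\le(c-1)(k-1)$.
  Summing over~$I$ gives
  \[
    |V(G)|\le (k-1)\bigl(1+(c-1)(k-1)\bigr)<ck^2.\qedhere
  \]
\end{proof}

\section{Conclusion}

The three main kernels of Koana et al.~\cite{KKS22} follow, with better bounds, from \Cref{obs:closed} and elementary counting.
In particular, the threshold~$r$ need not appear in the size of the kernel for \textsc{Threshold Dominating Set}.

Two questions remain.
For \textsc{Dominating Set}, the exponent in our bound on the number of vertices is $2c+2$, while the known lower bound on the kernel size has exponent $c-1$.
What is the optimal exponent?
Moreover, \Cref{rr:core} does not mention~$c$ and is valid in every graph.
Does it also produce cores of polynomial size in weakly closed graphs, where \textsc{Dominating Set} is fixed-parameter tractable~\cite{LS21}?

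\begin{thebibliography}{99}

\bibitem{CMR26}
Che Cheng, Daniel Mock, and Peter Rossmanith.
\newblock On the impact of stability and the Helly property on the dominating set problem.
\newblock arXiv:2607.17931, 2026.

\bibitem{CHM78}
Ernest~J. Cockayne, Stephen~T. Hedetniemi, and Donald~J. Miller.
\newblock Properties of hereditary hypergraphs and middle graphs.
\newblock {\em Canadian Mathematical Bulletin}, 21(4):461--468, 1978.

\bibitem{CFK+15}
Marek Cygan, Fedor~V. Fomin, {\L}ukasz Kowalik, Daniel Lokshtanov, D\'aniel Marx, Marcin Pilipczuk, Micha{\l} Pilipczuk, and Saket Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{DK09}
Anuj Dawar and Stephan Kreutzer.
\newblock Domination problems in nowhere-dense classes of graphs.
\newblock In {\em Proceedings of FSTTCS}, 2009.

\bibitem{DFR00}
Rodney~G. Downey, Michael~R. Fellows, and Venkatesh Raman.
\newblock The complexity of irredundant sets parameterized by size.
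\newblock {\em Discrete Applied Mathematics}, 100(3):155--167, 2000.

\bibitem{DDF+16}
P{\aa}l~Gr{\o}n{\aa}s Drange et al.
\newblock Kernelization and sparseness: the case of dominating set.
\newblock In {\em Proceedings of STACS}, 2016. arXiv:1411.4575.

\bibitem{EKM+19}
Eduard Eiben, Mithilesh Kumar, Amer~E. Mouawad, Fahad Panolan, and Sebastian Siebertz.
\newblock Lossy kernels for connected dominating set on sparse graphs.
\newblock {\em SIAM Journal on Discrete Mathematics}, 33(3):1743--1771, 2019. arXiv:1706.09339.

\bibitem{FPST19}
Grzegorz Fabia\'nski, Micha{\l} Pilipczuk, Sebastian Siebertz, and Szymon Toru\'nczyk.
\newblock Progressive algorithms for domination and independence.
\newblock In {\em Proceedings of STACS}, pages 27:1--27:16, 2019.

\bibitem{FRSWW20}
Jacob Fox, Tim Roughgarden, C.~Seshadhri, Fan Wei, and Nicole Wein.
\newblock Finding cliques in social networks: A new distribution-free model.
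\newblock {\em SIAM Journal on Computing}, 49(2):448--464, 2020.

\bibitem{Gui23}
Sylvain Guillemot.
\newblock Parameterized covering in semi-ladder-free hypergraphs.
\newblock arXiv:2311.00466, 2023.

\bibitem{KMR+23}
Lawqueen Kanesh, Jayakrishnan Madathil, Sanjukta Roy, Abhishek Sahu, and Saket Saurabh.
\newblock Further exploiting $c$-closure for FPT algorithms and kernels for domination problems.
\newblock {\em SIAM Journal on Discrete Mathematics}, 37(4):2626--2669, 2023.

\bibitem{KKS22}
Tomohiro Koana, Christian Komusiewicz, and Frank Sommer.
\newblock Exploiting $c$-closure in kernelization algorithms for graph problems.
\newblock {\em SIAM Journal on Discrete Mathematics}, 36(4):2798--2821, 2022. arXiv:2005.03986.

\bibitem{KKS23}
Tomohiro Koana, Christian Komusiewicz, and Frank Sommer.
\newblock Essentially tight kernels for (weakly) closed graphs.
\newblock {\em Algorithmica}, 85(6):1706--1735, 2023.

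\bibitem{LM05}
Stefan Langerman and Pat Morin.
\newblock Covering things with things.
\newblock {\em Discrete \& Computational Geometry}, 33(4):717--729, 2005.

\bibitem{LS21}
Daniel Lokshtanov and Vaishali Surianarayanan.
\newblock Dominating set in weakly closed graphs is fixed parameter tractable.
\newblock In {\em Proceedings of FSTTCS}, 2021.

\bibitem{MS09}
Hannes Moser and Somnath Sikdar.
\newblock The parameterized complexity of the induced matching problem.
\newblock {\em Discrete Applied Mathematics}, 157(4):715--727, 2009.

\bibitem{PRS12}
Geevarghese Philip, Venkatesh Raman, and Somnath Sikdar.
\newblock Polynomial kernels for dominating set in graphs of bounded degeneracy and beyond.
\newblock {\em ACM Transactions on Algorithms}, 9(1):11:1--11:23, 2012.

\end{thebibliography}

\end{document}
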